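\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.3in]{geometry}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}

\title{Dominance Arguments That Cannot Be Shortened}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ranking of finitely many social outcomes fails to be additive just in case two lotteries give every individual the same prospects, although one is at least as good in every state and better in some. How complicated must these lotteries be? Fishburn showed that if individual $i$ has $n_i$ possible lives, then $1+\sum_i(n_i-1)$ distinct comparisons always suffice. He left open how many are needed. This article shows that his bound is exact for every sufficiently large population, whatever the numbers $n_i$. The required population size is an absolute constant. Such pairs of lotteries resemble a device of Tarsney, Lederman, and Spears: rearranging which lives occur together while holding each individual's prospects fixed.
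\end{abstract}

\noindent\textit{Keywords} additivity, cancellation conditions, multiattribute utility, dominance, \textit{ex ante} Pareto

\section{Introduction}

Suppose that each of two people will lead a poor, a middling, or an excellent life. Call these lives $1$, $2$, and $3$. A planner ranks the nine outcomes as follows, from worst to best:
\[
(1,1),\ (1,2),\ (2,1),\ (3,1),\ (2,2),\ (1,3),\ (2,3),\ (3,2),\ (3,3).
\]
Her ranking is complete and transitive, and it always favors improving a life. Now offer her two lotteries over three equally likely states:

\begin{center}
\begin{tabular}{lccc}
\multicolumn{4}{c}{\textsc{Lottery 1}}\\
\toprule
 & Red & White & Blue\\
\midrule
$P_1$ & 2 & 3 & 1\\
$P_2$ & 1 & 2 & 3\\
\bottomrule
\end{tabular}
\qquad
\begin{tabular}{lccc}
\multicolumn{4}{c}{\textsc{Lottery 2}}\\
\toprule
 & Red & White & Blue\\
\midrule
$P_1$ & 1 & 2 & 3\\
$P_2$ & 2 & 3 & 1\\
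\bottomrule
\end{tabular}
\end{center}

\noindent By her lights, Lottery 1 turns out better in every state. Yet both lotteries give each person a one-third chance of each life. If the value of a lottery depends only on the prospects it gives to individuals, her ranking is mistaken.

\citet{tls} use a closely related device against incomplete rankings. They change which lives occur together, leaving individual prospects intact, and then slightly improve one life. The result is better from the individuals' point of view, but no comparison between single outcomes shows that it is. A single coin flip is enough for their argument. The argument against our planner used three states. How many might be needed against a more careful planner?

This is an old question in measurement theory, where individuals are called attributes and arguments like ours are called violations of cancellation conditions. A ranking escapes all of them exactly when it is additive \citep{kps,scott}. Let there be $N$ individuals, let the $i$th have $n_i$ possible lives, and put
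\[
d=\sum_{i=1}^N(n_i-1).
\]
\citet{f97a} posed the problem of determining the number $K^*(n_1,\dots,n_N)$ of distinct comparisons that may be needed to expose a non-additive ranking. He proved that $K^*\le d+1$, and gave lower bounds for special sizes. The later lower bounds that I know of concern two individuals, or two lives per individual, and do not reach $d+1$ in general.\footnote{For two individuals with at least five lives each, \citet{f01} obtains $n_1+n_2-10$; see also \citet{ng}. The case of two lives each is the setting of comparative probability. There \citet{f96,f97b} obtains $N-1$ for $N\ge5$, \citet{cs} obtain $N$ for $N=7$, and \citet{marshall} obtains $N$ for primes satisfying an arithmetic condition that he checks by computer.}

I will show that $K^*=d+1$ for all $n_1,\dots,n_N\ge2$, once $N$ exceeds an absolute constant. The main difficulty is that the $n_i$ are arbitrary. For a fixed population, there is no bound on the number of comparisons that might offer a shortcut, and yet every life of every individual must be made indispensable to the argument.

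The proof starts with a system of large changes to individuals' chances. Each change is then dealt out over many states, in a way that preserves every individual's totals but scrambles which lives occur together. The gain that results is visible only when all the states are taken into account.

\S\ref{s:arguments} defines dominance arguments and recalls the upper bound. \S\ref{s:isolated} gives a sufficient condition for that bound to be attained. \S\ref{s:construction} describes the construction, and \S\ref{s:verification} shows that it meets the condition. \S\ref{s:objections} takes up three objections, and \S\ref{s:conclusion} concludes.

\section{Dominance arguments}\label{s:arguments}

An \emph{outcome} $o$ assigns to each individual $i$ one of her $n_i\ge2$ lives, $o_i$. A \emph{ranking} is a complete and transitive relation $\succsim$ on the set of all outcomes. It is \emph{strict} if no two distinct outcomes are tied. It is \emph{additive} if there are real functions $u_i$ such that $o\succsim o'$ exactly when $\sum_i u_i(o_i)\ge\sum_i u_i(o'_i)$.

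Our argument against the planner had two premises:
\begin{description}
\item[Same Prospects] Two lotteries are equally good if each individual has the same probability of each life under both.
\item[Statewise Improvement] One lottery is better than another if its outcome is at least as good in every state, and better in some state of positive probability.
\end{description}
The first follows from the principle that Tarsney, Lederman, and Spears call Personal Good.\footnote{It is also the familiar independence condition of \citet{f65}.} The second follows from Stochastic Dominance.

A \emph{dominance argument of length $K$} against a ranking consists of $K$ distinct pairs of outcomes $(o^k,\hat o^k)$ and positive probabilities $\lambda_k$, subject to two conditions. First, $o^k\succsim\hat o^k$ for all $k$, and $o^k\succ\hat o^k$ for some $k$. Second, the lotteries $\sum_k\lambda_ko^k$ and $\sum_k\lambda_k\hat o^k$ give every individual the same prospects. The probabilities solve a rational linear system, so they can be taken to be rational. Such an argument is therefore a violation of Fishburn's $K$th cancellation condition. The number $K^*$ is the least $K$ such that every non-additive ranking faces an argument of length at most $K$.

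It helps to put this in terms of vectors. Choose a baseline life for each individual, and regard the remaining $d$ lives as the coordinates of $\Z^d$. Each coordinate thus has an \emph{owner}. An outcome is a vector of zeros and ones, and a \emph{comparison} is the difference of two outcomes. So a comparison is a vector with entries in $\{-1,0,1\}$ in which each individual owns at most one $+1$ and at most one $-1$. The second condition above says that $\sum_k\lambda_k(o^k-\hat o^k)=0$.

\begin{proposition}[Scott; Fishburn]\label{p:upper}
A ranking is non-additive if and only if it faces a dominance argument. In that case it faces one of length at most $d+1$.
\end{proposition}

\begin{proof}
Additivity means that some linear functional is positive on $o-o'$ whenever $o\succ o'$, and zero on it whenever $o\sim o'$. By the theorem of the alternative, there is no such functional exactly when, for some $o\succ o'$, the vector $o'-o$ is a nonnegative combination of vectors $\tilde o-\tilde o'$ with $\tilde o\succsim\tilde o'$. By Carath\'eodory's theorem, $d$ of these suffice.
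\end{proof}

\section{Isolated bases}\label{s:isolated}

To make every argument long, we need some comparisons that stand apart from all the others in the following sense.

\begin{description}
\item[Isolation] The comparisons $v_1,\dots,v_d$ form a basis of $\mathbb R^d$. Apart from $0,\pm v_1,\dots,\pm v_d$, every comparison has coefficients in this basis that are all positive or all negative.
\end{description}

Picture an additive ranking on which the $v_a$ are extremely close calls, while every other comparison is clear. We will reverse just the close calls.\footnote{Reversing ties or near-ties of an additive ranking is the standard source of counterexamples; see \citet{kps}, \citet{cs}, and \citet{marshall}. Geometrically, the present version switches a simplicial cell of a hyperplane arrangement, as in \citet{rs}.}

\begin{proposition}\label{p:isolated}
Suppose $N\ge3$ and some basis satisfies Isolation. Then there is a strict non-additive ranking that faces no dominance argument of length less than $d+1$.
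\end{proposition}

\begin{proof}
Let $P$ consist of $-v_1,\dots,-v_d$ and the comparisons whose coefficients are all positive. For each nonzero comparison $x$, exactly one of $x$ and $-x$ lies in $P$.

Suppose that a positive combination of members of $P$ vanishes. Since the $v_a$ are independent, it includes a comparison with all coefficients positive. To cancel the $a$th coefficient, it must then include $-v_a$, for every $a$. So it includes at least $d+1$ distinct vectors.

Put $o\succ o'$ when $o-o'\in P$. A cycle of three outcomes would give a vanishing combination of at most three members of $P$, and $d+1\ge4$. So $\succ$ is a strict ranking, and every argument against it has length at least $d+1$. Finally, there are more than $2d$ nonzero comparisons, so some comparison $x=\sum_a\alpha_av_a$ has all $\alpha_a>0$. The equation $x+\sum_a\alpha_a(-v_a)=0$ supplies a dominance argument.
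\end{proof}

\section{From large changes to single comparisons}\label{s:construction}

We now construct a basis of comparisons, making some choices at random. Throughout, $N$ is large, $\|\cdot\|$ is the Euclidean norm, and $C$ denotes a positive constant that may change from line to line. No constant depends on $N$ or on the $n_i$.

\paragraph{Dividing the lives.}
Call an individual \emph{large} if she has more than $900$ lives. List the large individuals as $i_1,\dots,i_m$, and put $i_0=i_1$. (If $m=0$, omit the objects $u_k,h_k,g_k,G_k$ below, and read $\zeta_m$ as $0$.) Let $r$ be the power of two with $N/4800<r\le N/2400$. Divide the coordinates into four kinds.
\begin{enumerate}
\item \emph{Main coordinates.} Take one coordinate from each of $4r$ individuals. A vector on these coordinates is written $(s,t)$, with $s,t\in\Z^{2r}$.
\item \emph{Markers} $u_0,\dots,u_m$. Take $u_0$ and $u_1$ from two individuals other than $i_1$ who own no main coordinate. For $k\ge2$, take $u_k$ from $i_{k-1}$.
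\item \emph{Reserved links.} For $k\ge1$, take $2\ell_k+34$ coordinates from $i_k$, and six more if $k=1$. Choose $\ell_k$ so that $600$ or $601$ of her coordinates remain. Then $\ell_k\ge10$. Put $\mu_k=\ell_k+10$.
\item \emph{Spare links.} These are all the remaining coordinates.
\end{enumerate}
No individual owns more than $900$ spare links. Their total number is at least
\[
600m+(N-m-4r-2)\ \ge\ 300(4r+m+1).
\]
Identify each marker with its unit vector, and put $g_k=u_k+h_k$. Here $h_k$ is a vector on the main coordinates, with entries in $\{-1,0,1\}$, to be chosen below.

\paragraph{The targets.}
Let $H$ be the symmetric Sylvester--Hadamard matrix of order $r$. Its entries are $\pm1$, and $H^2=rI$. For $\zeta\in\Z$ and a row vector $z=(a,b)\in\Z^r\times\Z^r$, define
\[
\Phi(\zeta,z)=(a,b)+100\bigl(bH,\ (\zeta,a_1,\dots,a_{r-1})H\bigr).
\]
Write $\tau=a_r$ and $z^\circ=(\zeta,a_1,\dots,a_{r-1},b)$. The second summand has norm $100\sqrt r\,\|z^\circ\|$, and $\|z\|\le|\tau|+\|z^\circ\|$. Hence
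\begin{equation}\label{e:amp}
(100\sqrt r-1)\,\|z^\circ\|\le\|\Phi(\zeta,z)\|+|\tau|.
\end{equation}
Also, $\Phi(0,\cdot)=I+100W$, where $W(a,b)=(bH,aSH)$ and $S$ is the nilpotent shift. Since $W^2(a,b)=(r\,aS,\ bHSH)$, the map $W$ is nilpotent. So $\Phi(\zeta,\cdot)$ is a bijection of $\Z^{2r}$ for every integer $\zeta$.\footnote{The inverse of this map has enormous entries. The use of Hadamard matrices to obtain that effect is due to \citet{hastad} and \citet{av}.}

For $1\le j\le2r$, define vectors on the main coordinates by
\[
B_j=(e_j,11e_j),\qquad
A_j=(0,\Phi(0,e_j))\ \ (j\ne r),\qquad
A_r=(0,\Phi(0,e_r))-5\sum_jB_j .
\]
Define also
\[
G_k=g_k+\mu_{k+1}g_{k+1}\ \ (0\le k<m),\qquad G_m=g_m+(0,\Phi(1,0)).
\]
Partition $\{0,\dots,m\}$ as evenly as possible into sets $J_1,\dots,J_{2r}$, some of which may be empty. The \emph{targets} are the vectors
\[
A_j,\qquad G_k,\qquad B_j-A_j-\sum_{k\in J_j}G_k .
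\]
There are as many targets as main coordinates and markers together. Each target is an integer combination of the $g_k$ plus a \emph{main part}, whose entries are at most $211$ in absolute value.

An integer vector that vanishes on the links can be written as $y=\sum_k\theta_kg_k+(s,t)$. Define integers $\zeta_k$ and an integer vector $z$ by
\begin{equation}\label{e:solve}
\zeta_0=\theta_0,\qquad \zeta_k=\theta_k-\mu_k\zeta_{k-1},\qquad \Phi(\zeta_m,z)=t-11s .
\end{equation}
From now on, $\tau$ and $z^\circ$ refer to $(\zeta_m,z)$. Substitution gives
\[
y=\sum_k\zeta_kG_k+\sum_jz_jA_j+\sum_j(5\tau+s_j)B_j.
\]
So the coefficients of $y$ on the three kinds of target are, respectively,
\begin{equation}\label{e:coef}
5\tau+s_j+z_j,\qquad 5\tau+s_j+\zeta_k\ \ (k\in J_j),\qquad 5\tau+s_j .
\end{equation}
Every coefficient contains $5\tau$. This term will supply the common sign required by Isolation.

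\paragraph{The chains.}
Each target will be the sum of a \emph{chain} of comparisons, called its \emph{pieces}. Consecutive pieces share a link. A piece is the sum of a \emph{label}, $+1$ at the link that follows it, and $-1$ at the link that precedes it, where these links exist. The links cancel when the chain is summed.

List the spare links owner by owner, and deal them out cyclically to the chains. Each chain receives at least $300$, no two with the same owner. Begin each chain with a sequence of \emph{free pieces} joined by its spare links.

Next we supply the multiples of the $g_k$. A \emph{run} of length $\lambda$ is a sequence of $\lambda$ pieces with the same label, either $g_k$ or $-g_k$. An occurrence of $\pm G_k$ in a target calls for a run of length $1$ with label $\pm g_k$. If $k<m$, it also calls for runs of lengths $\ell_{k+1}$ and $10$ with label $\pm g_{k+1}$. For each run, append to the chain a free piece, the run itself, and another free piece. This takes $\lambda+2$ links. If the label is $\pm g_k$, take them all from the reserved links of $i_k$.

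Each $G_k$ occurs in two targets, so the reserved links are exactly used up. Every run is flanked by two free pieces, and no free piece flanks two runs. Each chain has one more piece than it has links, so there are $d$ pieces in all.

It remains to choose the $h_k$ and the labels $f_p$ of the free pieces. These are all vectors on the main coordinates, with entries in $\{-1,0,1\}$. We impose three requirements:
\begin{enumerate}
\item[(a)] $h_k$ vanishes at any main coordinate owned by $i_k$ or by the owner of $u_k$;
\item[(b)] $f_p$ vanishes at any main coordinate whose owner also owns a link of $p$;
\item[(c)] the $f_p$ in a chain sum to the main part of its target.
\end{enumerate}
By (a) and (b), every piece is a comparison. By (c), each chain sums to its target. The requirements can be met. A chain contains at most four runs and one spare link belonging to any one individual. So at any coordinate, (b) affects at most $14$ of its free pieces, and it has at least $301$.

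At each main coordinate, choose the entry of each $h_k$, and the tuple of entries of each chain's $f_p$, uniformly among the permitted possibilities. Make all these choices independently.

Say that an $h_k$ or a chain is \emph{restricted} at a coordinate if (a) or (b) forces a zero there. Since $m\le N\le Cr$, we have the following bounds. There are at most $Cr$ chains. Each has at most $C$ free pieces, and its links have at most $C$ owners. Each chain or $h_k$ is restricted at no more than $C$ coordinates, and at each coordinate no more than $C$ of them are restricted. A run may be arbitrarily long without affecting these bounds.

\section{No shortcuts}\label{s:verification}

Let $x$ be an integer vector. Along each chain, choose integers $c_p$ such that $c_p-c_{p'}$ equals the entry of $x$ at the link between $p$ and the next piece $p'$. This determines them up to one constant per chain. Fix that constant so that $0$ is a most frequent value among the chain's free pieces. Writing $v_p$ for the piece $p$, the vector
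\[
y=x-\sum_pc_pv_p
\]
vanishes on the links. Therefore $x$ is a combination of pieces, and \emph{the coefficient of $p$ is $c_p$ plus the coefficient} \eqref{e:coef} \emph{of its target}. In particular, the $d$ pieces form a basis.

Now let $x$ be a comparison. Each individual owns at most two of its nonzero entries, so $|c_p|\le C$ for all $p$. Let $\varepsilon_k$ be its entry at $u_k$, and let $x^{\rm main}$ be its restriction to the main coordinates. In the expression $y=\sum_k\theta_kg_k+(s,t)$, we have
\begin{equation}\label{e:F}
(s,t)=x^{\rm main}-F,\qquad F=\sum_{p\ \rm free}c_pf_p+\sum_k\varepsilon_kh_k .
\end{equation}
The number $\theta_k$ is $\varepsilon_k$ minus the sum of $\pm c_p$ over the pieces with label $\pm g_k$. Hence $|\theta_k|\le C\mu_k$ for $k\ge1$.

The \emph{pattern} of $x$ consists of the $\varepsilon_k$ and the $c_p$ for free $p$. It does not depend on the random choices. Call it \emph{simple} if
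\[
\sum_{p\ \rm free}|c_p|+\sum_k|\varepsilon_k|\le1 .
\]
Say that $x$ is \emph{signed} if its coefficients on the pieces are all positive or all negative. We treat simple patterns first.

\begin{proposition}\label{p:simple}
However the labels are chosen, a comparison with a simple pattern is signed, or is zero, or is plus or minus a piece.
\end{proposition}

\begin{proof}
Consider the runs whose links belong to a given individual. I claim that $c$ vanishes on all their pieces, except perhaps on a single interval within one run, where it is constantly $1$ or constantly $-1$.

The value of $c$ changes only at links where $x$ is nonzero. The individual owns at most two such links, and if she owns two, their signs are opposite. If both flanks of a run have $c=0$, then $c$ can be nonzero on the run only by using both links, and it is then $\pm1$ on the interval between them. If one flank has $c=\pm1$, the run uses exactly one such link, and $c$ is $\pm1$ on a possibly empty interval next to that flank. At most one run is of this second kind. Two runs on which $c$ is nonzero would thus need three such links. This proves the claim.

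It follows that $|c_p|\le1$ for all pieces, and that $|\theta_k|\le\ell_k+1$ for $k\ge1$. So \eqref{e:solve} gives
\begin{equation}\label{e:back}
|\zeta_{k-1}|\le\frac{\ell_k+1+|\zeta_k|}{\ell_k+10}.
\end{equation}
By \eqref{e:F}, the entries of $(s,t)$ are at most $2$ in absolute value. Hence $\|t-11s\|\le24\sqrt{2r}<34\sqrt r$. If $|\tau|\le34\sqrt r$, then \eqref{e:amp} gives $\|z^\circ\|<1$, so that $z^\circ=0$. Otherwise it gives $\|z^\circ\|\le|\tau|$. In either case, $\zeta_m$ and all the $z_j$ are at most $|\tau|$ in absolute value.

Suppose $\tau\ne0$. Downward induction using \eqref{e:back} shows that $|\zeta_k|\le|\tau|$ for all $k$. By \eqref{e:coef}, each coefficient of $x$ differs from $5\tau$ by at most $2+|\tau|+1<5|\tau|$. So $x$ is signed.

Suppose $\tau=0$. Then $\zeta_m=0$ and $z=0$, so $t=11s$. As the entries are at most $2$ in absolute value, $s=t=0$. By \eqref{e:back}, all the $\zeta_k$ vanish, and hence so do all the $\theta_k$. Thus $y=0$ and $x=\sum_pc_pv_p$. By the claim, $\theta_k=0$ means that exactly $|\varepsilon_k|$ pieces with label $\pm g_k$ have $c_p\ne0$. Since the pattern is simple, at most one piece altogether has $c_p\neq0$.
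\end{proof}

For the remaining patterns we use two standard facts about a sum $Z$ of $\sigma\ge1$ independent integer-valued random variables. First, if each summand is bounded by a constant, then $\mathbb E\exp\bigl((Z-\mathbb EZ)^2/(C\sigma)\bigr)\le2$ for a suitable $C$. This follows from the inequality of \citet{hoeffding}. Second, if no summand takes any one value with probability above $1-\delta$, then $Z$ takes no value with probability above $C/\sqrt\sigma$, where $C$ depends only on $\delta>0$. This is the Kolmogorov--Rogozin inequality \citep{rogozin}.

\begin{proposition}\label{p:random}
With probability tending to $1$ as $N\to\infty$, uniformly in the $n_i$, every comparison whose pattern is not simple is signed.
\end{proposition}

\begin{proof}
The \emph{sources} of a pattern are the chains in which some free piece has $c_p\ne0$, together with the $h_k$ for which $\varepsilon_k\ne0$. Let $\sigma$ be their number, so that $1\le\sigma\le Cr$. There are at most $(Cr/\sigma)^\sigma$ patterns with $\sigma$ sources, and at most $e^{Cr}$ patterns in all. For a fixed pattern, the coordinates of $F$ are independent, and each is a sum of $\sigma$ independent bounded terms.

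\medskip\noindent\emph{Step 1: $F$ is not too large.}
Each $h_k$ has mean zero. At a coordinate where a chain is unrestricted, symmetry shows that its expected contribution to $F$ is the entry of its target's main part, multiplied by the average of $c_p$ over its free pieces. Restrictions change each coordinate of $\mathbb EF$ by at most $C$. So, up to an error of norm $C\sqrt r$, the vector $\mathbb EF$ is a combination of $\sigma$ or fewer main parts with bounded coefficients. The definitions of $\Phi$, $A_j$, and $B_j$ then give $\|\mathbb EF\|\le C\sqrt{r\sigma}$.

By the first standard fact and Markov's inequality,
\[
\Pr\bigl(\|F-\mathbb EF\|^2>Dr\sigma\bigr)\le2^{4r}e^{-Dr/C}.
\]
For a large enough constant $D$, the sum of this bound over all patterns tends to zero. So there is a constant $D'\ge1$ such that, with probability tending to $1$, every comparison with a non-simple pattern satisfies
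\[
\|s\|\le Y\quad\text{and}\quad\|t-11s\|\le Y,\qquad\text{where }Y=D'\sqrt{r\sigma}.
\]

\medskip\noindent\emph{Step 2: if these bounds hold and $|\tau|>Y$, then $x$ is signed.}
Here $|s_j|\le|\tau|$, and \eqref{e:amp} gives $\|z^\circ\|\le|\tau|$. By \eqref{e:solve}, $|\zeta_{k-1}|\le C+|\zeta_k|/2$, so $|\zeta_k|\le|\tau|+C$ for all $k$. Each coefficient of $x$ thus differs from $5\tau$ by at most $2|\tau|+C$. Since $|\tau|>\sqrt r$, this is less than $5|\tau|$ when $N$ is large.

\medskip\noindent\emph{Step 3: there are few other possibilities.}
If the bounds hold and $|\tau|\le Y$, then \eqref{e:amp} gives $\|z^\circ\|^2\le C\sigma$. As $z^\circ$ is an integer vector, the absolute values of its entries sum to at most $C\sigma$. The number of vectors in $\Z^{2r}$ whose absolute entries sum to at most $q$ is at most $2^q\binom{2r+q}{q}$. Also $Y\le Cr$. So the number of choices of a pattern with $\sigma$ sources, together with such a pair $(\zeta_m,z)$, is at most
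\begin{equation}\label{e:count}
Cr\,(Cr/\sigma)^{C\sigma}.
\end{equation}

\medskip\noindent\emph{Step 4: each possibility is unlikely.}
Fix a non-simple pattern and a pair $(\zeta_m,z)$. Write $F=(F',F'')$, in the same way as $(s,t)$. If some comparison has this pattern and this pair, then \eqref{e:solve} and \eqref{e:F} imply
\[
\bigl|\,11F'_j-F''_j-\Phi(\zeta_m,z)_j\,\bigr|\le12\qquad(1\le j\le2r).
\]
Condition on $F''$. Then each $F'_j$ must fall in a prescribed set of three consecutive integers, and these $2r$ events are independent. We bound their probabilities in two ways.

Suppose two free pieces of a chain have coefficients $c_p\ne c_{p'}$. At a coordinate where the chain is unrestricted, give them the entries $(1,-1)$ or $(-1,1)$, leaving the other entries fixed. The two results for $F$ differ by $2|c_p-c_{p'}|$. Similarly, if $\varepsilon_k\ne0$, changing an unrestricted entry of $h_k$ from $-1$ to $1$ changes $F$ by $2$.

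A non-simple pattern allows either one such change of size at least $4$, or two disjoint such changes of size $2$. If some $|c_p|\ge2$, pair $p$ with a free piece of its chain that has coefficient $0$. Otherwise the pattern has two nonzero entries. Pair any of these that belongs to a free piece with its own zero-coefficient piece in the same chain; such pieces are plentiful, since $0$ is a most frequent value. In each case, the other free pieces can meet requirement (c), because $301-4\ge211$.

At most two sources are involved, and each has boundedly many possible tuples of entries at a coordinate. So there is a constant $\delta>0$ with the following property. At all but $C$ indices $j$, conditional on the other sources, $F'_j$ takes two values at least $4$ apart, each with probability at least $\delta$. These values cannot both lie in the prescribed set. The probability of all $2r$ events is therefore at most
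\begin{equation}\label{e:first}
(1-\delta)^{2r-C}\le Ce^{-2\delta r}.
\end{equation}

For the second bound, note that at each $j$ at least $\sigma-C$ sources are unrestricted. By the changes just described, none of their contributions takes any one value with probability above $1-\delta$, after decreasing $\delta$ if necessary. The second standard fact now bounds the probability of all $2r$ events by
\begin{equation}\label{e:second}
(C/\sqrt\sigma)^{2r}.
\end{equation}

\medskip\noindent\emph{Step 5: adding up.}
Since $\eta\log(C/\eta)\to0$ as $\eta\to0$, we can fix $\eta>0$ so that \eqref{e:count} is at most $Cre^{\delta r}$ whenever $\sigma\le\eta r$. By \eqref{e:first}, these values of $\sigma$ contribute total probability at most $Cr^2e^{-\delta r}$. For $\sigma>\eta r$, the count \eqref{e:count} is at most $e^{Cr}$. By \eqref{e:second}, these values contribute at most $Cr\,e^{Cr}(C/\sqrt{\eta r})^{2r}$. Both totals tend to zero. So with probability tending to $1$, every comparison with a non-simple pattern falls under Step 2.
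\end{proof}

We can now draw the main conclusion.

\begin{proposition}\label{p:main}
There is an absolute constant $N_0$ such that, for all $N\ge N_0$ and all $n_1,\dots,n_N\ge2$,
\[
K^*(n_1,\dots,n_N)=1+\sum_{i=1}^N(n_i-1).
\]
The bound is attained by a strict ranking.
\end{proposition}

\begin{proof}
By Propositions \ref{p:simple} and \ref{p:random}, for large $N$ some choice of labels makes the pieces satisfy Isolation. Proposition \ref{p:isolated} gives the lower bound, and Proposition \ref{p:upper} the upper bound.
\end{proof}

\section{Objections}\label{s:objections}

\paragraph{Objection} A ranking built in this way may be obviously unacceptable on other grounds. If it violates the Pareto principle, for instance, we need no long argument to reject it.

\paragraph{Response} The ranking of two outcomes depends only on their difference. So each individual's lives are ordered in the same way whatever happens to the others. By renaming lives, we can make these orders agree with any given strict personal rankings, and the Pareto principle then holds. Indeed, apart from the $d$ reversed comparisons, the ranking agrees with an additive evaluation, the one that sums the coefficients in our basis.

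\paragraph{Objection} In practice we test a ranking by looking at a few lives at a time. Even if its shortest dominance argument is long, perhaps some small part of the ranking already reveals that it is not additive.

\paragraph{Response} No proper part of that kind does. Delete any one life from any one individual's list, and restrict the ranking to the outcomes that remain. The parameter $d$ falls by one. If the restricted ranking were non-additive, Proposition \ref{p:upper} would give an argument of length at most $d$, which would also be an argument against the original ranking. So every such restriction is additive. The failure involves every life of every individual.

\paragraph{Objection} The constant $N_0$ is unspecified and presumably enormous. The result says nothing about two or three people.

\paragraph{Response} That is a real limitation. I have made no attempt to optimize $N_0$, and the proof gives no information below it. Some restriction is necessary, however. If there are two individuals and one of them has only two lives, then arguments of length two suffice, however many lives the other has \citep{f01}. Proposition \ref{p:main} shows that such savings are confined to populations of bounded size. In a large population, no choice of the numbers of lives, however lopsided, saves even one comparison.

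\section{Conclusion}\label{s:conclusion}

Same Prospects and Statewise Improvement together require a finite ranking to be additive. It would have been convenient if their force could be captured by a few simple examples, or at least by arguments shorter than a count of dimensions allows. For large populations it cannot. Whatever lives are available, there is a ranking that satisfies the Pareto principle, becomes additive as soon as any life is set aside, and survives every dominance argument with fewer than $d+1$ distinct comparisons. Fishburn's bound is exact.

\end{document}
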